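# Beyond the holonomy Lie algebra: sharp degree bounds and the undecidability of formality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suciu and Wang compute the cup products and the holonomy Lie algebra of a finitely presented group $G$. When $G$ is 1-formal, this gives a presentation of the graded Lie algebra of each derived quotient $G/G^{(i)}$. We remove the formality hypothesis and determine how far a finite algorithm can go. For $i=2$, relations of doubly exponential degree always suffice, and this growth is optimal. For $i\ge3$, infinitely many relations may be needed, and it is undecidable whether the quadratic ones suffice. We also prove that 1-formality, graded-formality and filtered-formality of finitely presented groups are undecidable, as is formality of finite 2-complexes and of closed 4-manifolds.

## 1. Introduction

Lie algebras are over $\mathbb Q$. We write $(g,g')=gg'g^{-1}g'^{-1}$. The derived series is $G^{(1)}=G',\ G^{(2)},\dots$, with $G^{(\infty)}=1$, and likewise for Lie algebras.

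For a finitely generated group $G$, let $\operatorname{gr}G$ be the rational Lie algebra of its lower central series, $\mathfrak h(G)$ its holonomy Lie algebra, and $\mathfrak m(G)$ its Malcev Lie algebra. The last is characterized by
$$\operatorname{Hom}(G,\exp\mathfrak n)=\operatorname{Hom}_{\rm cont}(\mathfrak m(G),\mathfrak n)$$
for finite-dimensional nilpotent $\mathfrak n$. It satisfies $\operatorname{gr}\mathfrak m(G)=\operatorname{gr}G$ [Q]. There are natural surjections
$$\Phi_i:\ \mathfrak h(G)/\mathfrak h(G)^{(i)}\longrightarrow \operatorname{gr}(G/G^{(i)}),\qquad 2\le i\le\infty .$$
The group is *graded-formal* if $\Phi_\infty$ is an isomorphism. It is *filtered-formal* if $\mathfrak m(G)$ is isomorphic to the degree completion of $\operatorname{gr}G$. It is *1-formal* if both hold.

### Previous results

Suciu and Wang [SW, Theorems 1.1 and 1.2] extended work of Fenn–Sjerve [FS] and Papadima–Suciu [PS] to arbitrary finite presentations. They compute the cup products of the presentation complex from the quadratic Magnus terms $\kappa_2(w_k)$ of certain products $w_k$ of relators. They then present $\mathfrak h/\mathfrak h^{(i)}$ by these quadratic relations. If $G$ is 1-formal, every $\Phi_i$ is an isomorphism [PS, SW2], so they obtain presentations of all $\operatorname{gr}(G/G^{(i)})$.

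Without formality, the following is known.

- Malcev Lie algebras have presentations by infinite Lie series [Pa, Ms].
- Gadish [Ga] relates relative Massey products to Magnus coefficients of arbitrary relators. Gadish, Ozbek, Sinha and Walter [GOSW] give algorithms for the rational lower central series to any prescribed depth.
- The Chen ranks, which concern $i=2$, can be computed by Gröbner bases [CS]. Suciu [Su] recently computed them from a 1-finite 1-model, when one exists.
- Anick [An] proved undecidability results for Hilbert series of graded algebras, and Kharlampovich [Kh] for the universal theory of finite nilpotent groups.

I know of no earlier result settling whether formality is decidable. The Adian–Rabin theorem does not apply, since every finitely presented group embeds in a finitely presented perfect group, and perfect groups are 1-formal.

### Results

Let $G=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$, with free group $F$ and presentation complex $K$. The *size* of the presentation is $\ell=n+\sum|r_k|$.

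Let $d$ be the rank of the exponent-sum matrix $(\varepsilon_j(r_k))$, and put $b=n-d$. Reorder so that the block $A=(\varepsilon_j(r_k))_{k\le d,\ j>b}$ is invertible. The classes $y_1,\dots,y_b$ of $x_1,\dots,x_b$ form a basis of $H_1(G;\mathbb Q)$. Let $L$ be the free Lie algebra on them and $\widehat L$ its completion.

We first give the all-orders form of the Suciu–Wang formulas.

**Theorem 1.** There is a unique homomorphism $\lambda:F\to\exp\widehat L$ with $\lambda(x_j)=\exp y_j$ for $j\le b$ and $\lambda(r_k)=1$ for $k\le d$. Put $\rho_k=\log\lambda(r_k)$ for $k>d$.

1. The $\rho_k$ are computable to any order and have no linear terms. Their quadratic terms span the same space as the relations $\kappa_2(w_k)$ of [SW].
2. For $2\le i\le\infty$ we have $\operatorname{gr}(G/G^{(i)})=L/J_i$. Here $J_i$ is spanned by the lowest-degree terms of the elements of the closed ideal generated by the $\rho_k$ and $L^{(i)}$.
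3. Let $\beta_k\in H^2(K;\mathbb Q)$ be the class of the cochain dual to the $k$-th 2-cell. For $u_1,\dots,u_p\in H^1(G;\mathbb Q)$, the full Massey product $\langle u_1,\dots,u_p\rangle\subset H^2(G;\mathbb Q)\subset H^2(K;\mathbb Q)$ is, up to a conventional sign,
$$\Big\{\sum_{k>d}c_k\beta_k\ :\ \rho_k(N_1,\dots,N_b)=c_kE_{1,p+1}\text{ for all }k>d\Big\}.$$
Here $N_j$ ranges over the strictly upper triangular matrices of size $p+1$ with superdiagonal $(u_1(y_j),\dots,u_p(y_j))$.

The case $p=2$ of (3) is the cup-product formula of [SW]. Theorem 1 uses standard tools. The main new results are Theorems 2 and 3, which say when its infinite presentations can be truncated.

Let $\delta_i(G)\in\{2,3,\dots,\infty\}$ be the least $D\ge2$ such that
$$\operatorname{gr}(G/G^{(i)})=L\big/\big(\operatorname{ideal}((J_i)_{\le D})+L^{(i)}\big).$$
This is an invariant of $G$. The Suciu–Wang relations present $\operatorname{gr}(G/G^{(i)})$ exactly when $\delta_i(G)=2$, that is, when $\Phi_i$ is an isomorphism.

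**Theorem 2.**

1. If $G$ has a presentation of size $\ell$, then $\delta_2(G)\le 2^{2^{5\ell}}$. Thus truncating Theorem 1 at this degree gives a finite presentation of $\operatorname{gr}(G/G'')$ as a metabelian Lie algebra, with no formality hypothesis.
2. There is $c>0$ such that, for all large $\ell$, some group with a presentation of size at most $\ell$ has $\delta_2\ge 2^{2^{c\ell}}$.
3. There is a group with three generators and four relators for which $\delta_i=\infty$ for all $3\le i\le\infty$.

**Theorem 3.** Let $W\subset\mathbb N$ be recursively enumerable. There are computable sequences of finite commutator-relators presentations $G_e$ and $H_e$, for $e\in\mathbb N$, with the following properties.

1. Within each sequence, the integral cohomology ring of the presentation complex is independent of $e$.
2. If $e\notin W$, then $G_e$ and $H_e$ are 1-formal.
3. If $e\in W$, then $\delta_i(G_e)>2$ for all $3\le i\le\infty$, and $H_e$ is not filtered-formal.

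**Corollary 4.** Whether $\Phi_i$ is an isomorphism is decidable from a finite presentation for $i=2$, and undecidable for each $3\le i\le\infty$. The following are also undecidable:

- 1-formality, graded-formality and filtered-formality of finitely presented groups;
- formality of finite connected 2-complexes;
- formality (over $\mathbb R$) of closed orientable smooth 4-manifolds.

## 2. Proof of Theorem 1

**Lemma 5.** Let $\mathfrak n$ be a nilpotent or pronilpotent Lie algebra, and let $N_1,\dots,N_b\in\mathfrak n$. There is a unique homomorphism $F\to\exp\mathfrak n$ that sends $x_j$ to $\exp N_j$ for $j\le b$ and kills $r_1,\dots,r_d$.

*Proof.* Let $Z\in\mathfrak n^d$ list the logarithms of the images of the other generators. By the Baker–Campbell–Hausdorff formula, the conditions read
$$AZ+A'N+R(N,Z)=0,$$
where $A'$ is an integer matrix and $R$ consists of brackets of length at least two. Consider the map $Z\mapsto-A^{-1}(A'N+R(N,Z))$. If two inputs agree modulo the $c$-th term of the lower central series, their outputs agree modulo the $(c+1)$-st. So the map has a unique fixed point, which is found by iteration. ∎

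Taking $\mathfrak n=\widehat L$ gives $\lambda$, computably to any order. By uniqueness, the homomorphism in Lemma 5 is always $\lambda$ followed by the substitution $y_j\mapsto N_j$.

**Part (1).** The linear part of $\log\lambda$ is a linear map $\pi:H_1(F;\mathbb Q)\to L_1$. It kills the exponent vectors of $r_1,\dots,r_d$, hence those of all relators. So $\pi$ is the projection onto $H_1(G;\mathbb Q)$, and the $\rho_k$ have no linear terms.

On $F'$, the quadratic part of $\log\lambda$ is additive and sends $(g,g')$ to $[\pi g,\pi g']$. The same is true of $\kappa_2$, so the two agree.

In [SW], $w_k=\prod_l r_l^{c_{lk}}$, where the vectors $(c_{lk})_l$ for $k>d$ form a basis of the linear dependencies among the exponent vectors. Hence $\kappa_2(w_k)$ is the quadratic part of $\sum_{l>d}c_{lk}\rho_l$. A dependency is determined by its coordinates with $l>d$, so the matrix $(c_{lk})_{l,k>d}$ is invertible. This proves (1).

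**Part (2).** By Lemma 5, homomorphisms $G\to\exp\mathfrak n$ correspond to tuples $N$ with all $\rho_k(N)=0$. The Zariski closure of the image is the unipotent group whose Lie algebra is generated by the $N_j$. The image, its closure and this Lie algebra have the same derived length.

Hence $\mathfrak m(G/G^{(i)})$ is the quotient of $\widehat L$ by the closed ideal generated by the $\rho_k$ and $L^{(i)}$. Passing to associated graded algebras proves (2). Note that $(J_i)_{\le D}$ is computable by linear algebra in $L/L_{>D}$.

**Part (3).** Let $U$ be the unitriangular group of size $p+1$, and let $Z$ be its center. By Dwyer [Dw, Theorem 2.4], the Massey product is, up to sign, the set of obstructions to lifting to $U$ the homomorphisms $\varphi:G\to U/Z$ with superdiagonal $(u_1,\dots,u_p)$. On $K$, the obstruction is represented by the cochain whose $k$-th value is the corner entry of $\tilde\varphi(r_k)$, for any lift $\tilde\varphi:F\to U$.

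Given $\varphi$, choose lifts $\exp N_j$ of $\varphi(x_j)$ for $j\le b$, and let $\tilde\varphi$ be given by Lemma 5. Uniqueness in $U/Z$ shows that $\tilde\varphi$ lifts $\varphi$. It kills $r_1,\dots,r_d$ and sends $r_k$ to $\exp\rho_k(N)\in Z$ for $k>d$. Conversely, every tuple $N$ as in (3) defines such a $\varphi$. ∎

## 3. The metabelian quotient

Let $S=\mathbb Q[\eta_1,\dots,\eta_b]$, with completion $\widehat S$ at the origin. For a submodule $M$ of a free $\widehat S$-module, let $\operatorname{in}M$ be the graded $S$-module spanned by the lowest-degree terms of its elements. The degree of a vector means the degree of its entries.

Read $\pi(x_j)$ as a linear form in the $\eta$'s. Let $R_k\in\widehat S^{\,n}$ be the row of Fox derivatives $(\partial r_k/\partial x_j)_j$, evaluated at $x_j\mapsto\exp\pi(x_j)$. Put $M=\sum_{k=1}^m\widehat SR_k$.

**Lemma 6.** Let $D\ge2$. If $\operatorname{in}M$ is generated in degrees at most $D-1$, then $\delta_2(G)\le D$. The converse holds when $d=0$.

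*Proof.* Let $e_1,e_2,\dots$ denote standard basis vectors. The Magnus embedding for Lie algebras [Sh] says that the homomorphism
$$\theta:\ y_j\longmapsto\begin{pmatrix}\eta_j&e_j\\0&0\end{pmatrix}$$
has kernel $L''$. It identifies $L'/L''$ with a submodule of $S^b$. This identification lowers degrees by one, and $\operatorname{ad}y_j$ becomes multiplication by $\eta_j$. Ideals of $L$ between $L''$ and $L'$ thus correspond to submodules. By Theorem 1, $J_2$ corresponds to $\operatorname{in}M_0$, where
$$M_0=\sum_{k>d}\widehat S\,\theta(\rho_k)\subset\widehat S^{\,b}.$$

Exponentiate $\theta$, and let $v_j\in\widehat S^{\,b}$ be the upper right entry of $\theta\lambda(x_j)$. Define $\Theta:\widehat S^{\,n}\to\widehat S^{\,b}$ by $e_j\mapsto v_j$. The product rule for Fox derivatives shows that $\Theta(R_k)$ is the upper right entry of $\theta\lambda(r_k)$. This is $0$ for $k\le d$ and $\theta(\rho_k)$ for $k>d$.

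For $j\le b$, the vector $v_j$ is $e_j$ times the unit $(\exp\eta_j-1)/\eta_j$. Since $A$ is invertible, $e_1,\dots,e_b,R_1,\dots,R_d$ is a basis of $\widehat S^{\,n}$. So $\Theta$ is onto, with kernel spanned by $R_1,\dots,R_d$, and it induces an isomorphism $\widehat S^{\,n}/M\cong\widehat S^{\,b}/M_0$.

Taking associated graded modules gives $\operatorname{in}M_0=(\operatorname{gr}\Theta)(\operatorname{in}M)$. When $d=0$, the map $\operatorname{gr}\Theta$ is an isomorphism. ∎

### Proof of Theorem 2(1)

We use two known facts.

- An ideal in $v$ variables generated in degrees at most $E$ has, for any monomial order, a Gröbner basis in degrees at most $2(E^2/2+E)^{2^{v-1}}$ [Du].
- Homogenize generators of an ideal $\mathfrak a$ with a new variable. Take a homogeneous Gröbner basis of the ideal they generate, for an order that first compares powers of that variable. The lowest-degree terms of its dehomogenization generate the ideal of lowest-degree terms of $\mathfrak a$ [Ei, Proposition 15.28].

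Put $\Delta=|\det A|$, with $\Delta=1$ if $d=0$. By Cramer's rule, $\pi(x_j)=\sum_l a_{lj}\eta_l/\Delta$ with integers $a_{lj}$ satisfying
$$|a_{lj}|\le\prod_{k\le d}|r_k|\le2^\ell.$$
Use the formal coordinates $X_l=\exp(\eta_l/\Delta)-1$ on $\widehat S$. This change of coordinates preserves the filtration.

The entries of $R_k$ are integer combinations of images of prefixes of $r_k$. These images are Laurent monomials in the $1+X_l$, with exponents of absolute value at most $\ell2^\ell$. After multiplication by a unit, $R_k$ therefore has polynomial entries of degree at most $2\ell^22^\ell$.

Regard these rows as linear forms in variables $e_1,\dots,e_n$. They generate an ideal $\mathfrak a\subset\mathbb Q[X,e]$ and have total degree at most $2\ell^22^\ell+1\le 2^{3\ell}$. After homogenization there are at most $2\ell+1$ variables. By the two facts, the ideal of lowest-degree terms of $\mathfrak a$ is generated in total degrees at most
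$$2\cdot(2^{6\ell})^{4^\ell}\le2^{2^{5\ell}}.$$

Like $\mathfrak a$, this ideal is homogeneous in the variables $e$ and has no part of $e$-degree zero. Its part of $e$-degree one is $\operatorname{in}M$, because power-series coefficients can be truncated without changing a lowest term. So $\operatorname{in}M$ is generated in degrees at most $2^{2^{5\ell}}-1$. Apply Lemma 6. ∎

### Proof of Theorem 2(2)

We use the Mayr–Meyer ideals [MM], in the form given by Bayer and Stillman [BS]. There is a constant $C$ with the following property. For each $\nu\ge1$ there are homogeneous $f_1,\dots,f_p\in\mathbb Q[X_1,\dots,X_v]$, with $p,v\le C\nu$, such that:

- each $f_i$ is a monomial or a difference of two monomials, of degree $d_i\le C$;
- the module of syzygies of $(f_1,\dots,f_p)$ is not generated by vectors whose entries have degree less than $2^{2^\nu}$.

Take generators $x_0,\dots,x_v,z_0,\dots,z_p$, and put $c_i=(x_0,z_i)$. For a monomial $\mu=X_{j_1}\cdots X_{j_t}$ and $c\in F'$, put
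$$\mu*c=(x_{j_1},(\dots,(x_{j_t},c)\dots)),\qquad(\mu-\mu')*c=(\mu*c)(\mu'*c)^{-1}.$$
Let $G$ have the relators
$$r_i=(f_i*c_0)\,(X_0^{d_i+1}*c_i),\qquad1\le i\le p.$$
Each has bounded length, so the presentation has size $O(\nu)$. Its exponent-sum matrix is zero.

Use the images of $x_j-1$ and $z_i-1$ as coordinates $X_j,Z_i$ on $\widehat S$. The Fox row of $c_i$ is $\sigma_i=X_0e_{z_i}-Z_ie_{x_0}$. These rows are linearly independent and homogeneous of degree one. Fox rows are additive on $F'$, and the operation $c\mapsto(x_j,c)$ multiplies them by $X_j$. Hence
$$R_i=f_i\sigma_0+X_0^{d_i+1}\sigma_i .$$
We claim that
$$\operatorname{in}M=(f_1,\dots,f_p)\,\sigma_0\ \oplus\ \Big\{\sum_i a_iX_0^{d_i+1}\sigma_i:\ a\in S^p,\ a\cdot f=0\Big\}.$$

The right side is contained in the left: $f_i\sigma_0$ is the lowest term of $R_i$, and the second summand is a graded submodule lying in $M$.

For the other inclusion, write a nonzero $a\in\widehat S^{\,p}$ as $a^{(t)}+a^{(t+1)}+\cdots$, where $a^{(t)}\ne0$ and $a_i^{(u)}$ has degree $u-d_i$. If $a^{(t)}\cdot f\neq0$, the lowest term of $\sum a_iR_i$ is $(a^{(t)}\cdot f)\sigma_0$. Otherwise $a^{(t)}$ is a syzygy, and the lowest term is
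$$(a^{(t+1)}\cdot f)\sigma_0+\sum_i a_i^{(t)}X_0^{d_i+1}\sigma_i.$$
This proves the claim.

Project to the second summand, recover $a$, and set the additional variables to zero. This turns generators of $\operatorname{in}M$ into generators of the original syzygy module without raising degrees. By Lemma 6, $\delta_2(G)\ge2^{2^\nu}$. ∎

## 4. Proof of Theorem 2(3)

We adapt Baumslag's construction [Ba]. Put $a_p=t^pat^{-p}$ and
$$B=\langle a,s,t\mid(s,t),\ (a_0,a_1),\ (a_0,a_2),\ sas^{-1}=a_0a_1^{-1}a_2\rangle .$$

Suppose that $a_p$ and $a_q$ commute whenever $|p-q|\le\nu$, where $\nu\ge2$. Conjugating $(a_0,a_{\nu-1})=1$ by $s$ gives
$$(a_0a_1^{-1}a_2,\ a_{\nu-1}a_\nu^{-1}a_{\nu+1})=1.$$
Since $a_1,\dots,a_\nu$ are central in $\langle a_0,\dots,a_{\nu+1}\rangle$, this says that $(a_0,a_{\nu+1})=1$. By induction all the $a_p$ commute.

Conjugation by $s$ maps the group they generate into itself. So the normal closure of $a$ is an ascending union of abelian groups, and
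$$B=\big(\mathbb Z[s^{\pm1},t^{\pm1}]/(s-1-t(t-1))\big)\rtimes\mathbb Z^2 .$$
The $c$-th lower central term of $B$, for $c\ge2$, is $(t-1)^{c-1}$ times the displayed module. Hence $\operatorname{gr}B$ has a basis consisting of $\sigma,\tau$ in degree one and $\alpha_p$ in degree $p+1$, for $p\ge0$. The only nonzero brackets are $[\sigma,\alpha_p]=[\tau,\alpha_p]=\alpha_{p+1}$.

For odd $\nu$, adjoin a central element $\zeta$ of degree $\nu+2$, and set $[\alpha_p,\alpha_q]=(-1)^p\zeta$ when $p+q=\nu$. This is antisymmetric because $\nu$ is odd. The Jacobi identity holds because $[\alpha_{p+1},\alpha_q]+[\alpha_p,\alpha_{q+1}]=0$.

The resulting Lie algebra $E_\nu$ is generated in degree one, satisfies $E_\nu^{(3)}=0$, and agrees with $\operatorname{gr}B$ in degrees at most $\nu+1$. For $i\ge3$, the map $L\to E_\nu$ therefore kills $L^{(i)}$ and $(J_i)_{\le\nu+1}$. It does not kill $[\alpha_0,(\operatorname{ad}\tau)^\nu\alpha_0]\in J_i$. So $\delta_i(B)\ge\nu+2$ for every odd $\nu$. ∎

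## 5. A 1-formal group that encodes $W$

Theorem 3 rests on the following statement.

**Proposition 7.** There are a finitely presented, commutator-relators, 1-formal group $\Gamma$ and computable words $w_e$ in the third lower central term of its free group, with the following properties.

- (a) If $e\notin W$, then $\log w_e=0$ in $\mathfrak m(\Gamma)$.
- (b) If $e\in W$, then $\log w_e\ne0$ in $\mathfrak m(\Gamma/\Gamma^{(3)})$.

The difficulty is to keep $\Gamma$ 1-formal, since general Lie relations do not exponentiate to group relations. We first encode $W$ using only linear substitutions. These can then be expressed by commutation and Heisenberg relations, which exponentiate exactly.

### 5.1. Functional equations

**Lemma 8.** There are integers $c_{ji}$ and matrices $g_{ji}\in M_k(\mathbb Z)$, for $1\le j\le p$ and $1\le i\le s$, and a computable sequence $v_0,v_1,\dots\in\mathbb Z^k$, with the following property. Call a rational polynomial $\psi$ on $\mathbb Z^k$ a *solution* if
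$$\sum_{i=1}^s c_{ji}\,\psi(g_{ji}v)=0\qquad(v\in\mathbb Z^k,\ 1\le j\le p).\tag{1}$$
Put $\epsilon_{e,l}=(-1)^{e-l}\binom el$ and $\Lambda_e(\psi)=\sum_{l=0}^e\epsilon_{e,l}\psi(v_l)$. Then $e\in W$ if and only if some solution has $\Lambda_e(\psi)\ne0$.

*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem [Mt], there is an integer polynomial $P(\alpha_1,\dots,\alpha_\nu)=\sum_\beta P_\beta\alpha^\beta$ such that $e\in W$ exactly when $P$ has a zero $\alpha\in\mathbb N^\nu$ with $\alpha_1=e$. Fix $D\ge\max(1,\deg P)$.

We use falling factorials to turn this into a difference equation, an idea found in [AP]. On polynomials in $\xi=(h,n_1,\dots,n_\nu)$, define
$$\nabla_i\phi=n_i\big(\phi(h,n)-\phi(h,n_1,\dots,n_i-h,\dots,n_\nu)\big).$$
Put
$$f_\alpha=\prod_{i}\ \prod_{0\le l<\alpha_i}(n_i-lh).$$
The polynomials $h^tf_\alpha$ form a basis, and $\nabla_i(h^tf_\alpha)=\alpha_ih^{t+1}f_\alpha$. The operator $\mathcal P=\sum_\beta P_\beta h^{D-|\beta|}\nabla^\beta$ therefore sends $h^tf_\alpha$ to $P(\alpha)h^{t+D}f_\alpha$. Its kernel is spanned by the $h^tf_\alpha$ with $P(\alpha)=0$.

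When expanded, $\mathcal P\phi$ is an integer combination of terms
$$l_1(\xi)\cdots l_D(\xi)\,\phi(g\xi),$$
where the $l_t$ are integral linear forms and $g$ is an integer matrix.

To remove the polynomial coefficients, add variables $m_1,\dots,m_D$. For each $t$, impose on $\psi(m,\xi)$ the equation
$$\psi(m_1,\dots,2m_t,\dots,m_D,\xi)=2\psi(m,\xi).$$
These equations say exactly that $\psi=m_1\cdots m_D\,\phi(\xi)$ for some $\phi$. The term displayed above then equals $\psi(l_1(\xi),\dots,l_D(\xi),g\xi)$. So $\mathcal P\phi=0$ becomes one more equation of type (1).

Finally, let $v_l$ be the point with all $m_t=1$, $h=1$ and $n=(l,-1,\dots,-1)$. Then $\Lambda_e$ is an $e$-th finite difference in $n_1$, and
$$\Lambda_e(m_1\cdots m_Dh^tf_\alpha)=\begin{cases}e!\prod_{i\ge2}(-1)^{\alpha_i}\alpha_i!&\text{if }\alpha_1=e,\\0&\text{otherwise.}\end{cases}$$
The lemma follows. ∎

Pad the equations with zero terms so that $s\ge3$. For each $i=2,\dots,s$, append the *tautology* $\psi(v)-\psi(v)=0$, with its two terms in positions $1$ and $i$. This does not change the solutions, and now $p\ge2$.

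### 5.2. The group

Take copies $T_0,\dots,T_s$ of $\mathbb Z^k$, and write their elements as $t_i(v)$. The group $\Gamma$ is generated by their bases and by elements $q_1,\dots,q_s$, $a_1,\dots,a_p$, $b_1,\dots,b_p$. The relations are as follows.

- **(R1)** All basis elements of $T_0,\dots,T_s$ commute.
- **(R2)** Each $q_i$ commutes with the other $q_{i'}$, and with $T_{i'}$ for $0\le i'\le s$, $i'\ne i$. Each $b_j$ commutes with all the $q_i$ and with $T_1,\dots,T_s$.
- **(R3)** Each $a_j$ commutes with $u_j=\prod_i q_i^{c_{ji}}$ and with $\tau_j(v)=t_0(v)\prod_{i\ge1}t_i(g_{ji}v)$. This is imposed for basis vectors $v$, and then holds for all $v$.
- **(R4)** For $j\ne j'$, both $a_j$ and $b_j$ commute with both $a_{j'}$ and $b_{j'}$, and $(a_j,b_j)=(a_{j'},b_{j'})$.

This is a finite commutator-relators presentation. Define
$$z=(a_1,b_1),\qquad q_i(v)=t_i(v)q_it_i(v)^{-1},$$
$$\gamma_e=\prod_{l=0}^eq_1(v_l)^{\epsilon_{e,l}},\qquad w_e=(z,\gamma_e).$$

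**The group $\Gamma$ is 1-formal.** Its holonomy Lie algebra $\mathfrak h$ is presented by the quadratic parts of the relators [SW]. These are (R1)–(R4), with products replaced by sums and commutators by brackets.

Send each generator of $\Gamma$ to the exponential of the corresponding generator of $\widehat{\mathfrak h}$. A product of exponentials of commuting elements is the exponential of their sum. So (R1)–(R3) and the commutation relations in (R4) hold.

Choose $j'\ne j$. Then $[a_j,b_j]=[a_{j'},b_{j'}]$ commutes with $a_j$ and $b_j$. Hence $(\exp a_j,\exp b_j)=\exp[a_j,b_j]$, and the rest of (R4) holds.

We obtain a map $\mathfrak m(\Gamma)\to\widehat{\mathfrak h}$. The composite $\mathfrak h\twoheadrightarrow\operatorname{gr}\Gamma\to\mathfrak h$ is the identity, so both of these maps are isomorphisms. By completeness, $\mathfrak m(\Gamma)\cong\widehat{\mathfrak h}$.

### 5.3. Proof of Proposition 7(a)

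By (R1) and (R2),
$$\tau_j(v)\,u_j\,\tau_j(v)^{-1}=\prod_iq_i(g_{ji}v)^{c_{ji}}.\tag{2}$$
The left side commutes with $a_j$ by (R3). The right side commutes with $b_j$ by (R2). So $z=(a_j,b_j)$ commutes with the element (2), for every $j$ and every $v$.

Let $\varphi:\Gamma\to\exp\mathfrak n$ be a homomorphism, with $\mathfrak n$ finite-dimensional and nilpotent. Let $\mathfrak c\subset\mathfrak n$ be the centralizer of $\log\varphi(z)$. Put
$$Q_i(v)=\log\varphi(q_i(v))=\exp\big(\operatorname{ad}\log\varphi(t_i(v))\big)\log\varphi(q_i).$$
This is a polynomial function of $v$. Elements of $\exp\mathfrak n$ commute exactly when their logarithms do. Therefore $[Q_i(v),Q_{i'}(v')]=0$ for $i\ne i'$, and (2) gives
$$\sum_ic_{ji}Q_i(g_{ji}v)\in\mathfrak c .$$

The tautologies give $Q_1(v)-Q_i(v)\in\mathfrak c$. Thus $f\circ Q_1$ is a solution of (1) for every linear functional $f$ on $\mathfrak n$ that vanishes on $\mathfrak c$. Since $e\notin W$, Lemma 8 yields
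$$\sum_l\epsilon_{e,l}Q_1(v_l)\in\mathfrak c.\tag{3}$$

It remains to control the nonlinear terms of $\log\varphi(\gamma_e)$. We use three commuting factors, as in Stallings' example [St]. Let $\mathfrak k$ be the Lie algebra generated by the $Q_1(v)$. For $\omega\in\mathfrak k\cap\mathfrak c$ we have
$$[Q_1(v),\omega]=[Q_1(v)-Q_2(v),\omega]\in\mathfrak c,$$
so $\mathfrak k\cap\mathfrak c$ is an ideal of $\mathfrak k$. This ideal contains
$$[Q_1(v),Q_1(v')]=[Q_1(v)-Q_2(v),\ Q_1(v')-Q_3(v')],$$
so it contains $[\mathfrak k,\mathfrak k]$.

By the Baker–Campbell–Hausdorff formula, $\log\varphi(\gamma_e)$ is congruent to the sum in (3) modulo $[\mathfrak k,\mathfrak k]$. It therefore lies in $\mathfrak c$, and $\varphi(w_e)=1$. Since $\varphi$ was arbitrary, (a) follows. ∎

### 5.4. Proof of Proposition 7(b)

Choose a solution $\psi$ with $\Lambda_e(\psi)\ne0$. Let $I$ be the augmentation ideal of $\mathbb Q[\mathbb Z^k]$, and put
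$$R=\mathbb Q[\mathbb Z^k]/I^{\deg\psi+1}.$$
This is a finite-dimensional algebra, spanned by the classes $[v]$ of group elements.

All differences of $\psi$ of order $\deg\psi+1$ vanish. So $[v]\mapsto\psi(v)$ defines a linear functional $\psi$ on $R$. Each integer matrix $g$ induces a ring endomorphism $g_*$ of $R$, given by $[v]\mapsto[gv]$. Equation (1) becomes
$$\sum_ic_{ji}\,\psi(g_{ji*}Y)=0\qquad(Y\in R).\tag{4}$$

Let $E=R^s\oplus R^p$, with coordinates $(X_1,\dots,X_s,Y_1,\dots,Y_p)$. Let $\zeta$ be the last coordinate on $E\times\mathbb Q$. The generators of $\Gamma$ act on $E\times\mathbb Q$ as follows, fixing all coordinates not mentioned.

- For $i\ge1$, $t_i(v)$ multiplies $X_i$ by $[v]$. The element $t_0(v)$ multiplies every $Y_j$ by $[-v]$.
- The element $q_i$ adds $1$ to $X_i$, and $b_j$ adds $1$ to $Y_j$.
- The element $a_j$ adds to $\zeta$ the bilinear function $A_j(X,Y)=\sum_i\psi(X_i\cdot g_{ji*}Y_j)$.

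Relations (R1) and (R2), and the commutation relations in (R4), are immediate.

For (R3), we need $A_j$ to be invariant under $\tau_j(v)$ and $u_j$. Under $\tau_j(v)$, the factors $[g_{ji}v]$ and $g_{ji*}[-v]$ cancel. Under $u_j$, the function $A_j$ changes by $\sum_ic_{ji}\psi(g_{ji*}Y_j)$, which is zero by (4).

Finally, $(a_j,b_j)$ fixes $E$ and adds $\psi(\sum_iX_i)$ to $\zeta$. This is independent of $j$, so (R4) holds. Thus $\Gamma$ acts.

The element $\gamma_e$ adds $\sum_l\epsilon_{e,l}[v_l]$ to $X_1$. Hence $w_e=(z,\gamma_e)$ adds $\Lambda_e(\psi)\ne0$ to $\zeta$, and so acts nontrivially.

Every element of $\Gamma$ acts by a map of the form
$$(x,\zeta)\mapsto(tx+x_0,\ \zeta+f(x)),$$
where $t$ lies in a fixed abelian group of unipotent operators on $E$, and $f$ is a polynomial of degree at most two. These maps form a group of derived length at most three.

This group acts faithfully on the finite-dimensional function space $\mathbb Q\zeta\oplus\operatorname{Poly}_{\le2}(E)$. Filter this space by degree, with $\zeta$ last. On each graded piece the action is by commuting unipotent operators, so the whole action is unitriangular in a suitable basis.

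Thus $w_e$ survives in a rational unitriangular representation of $\Gamma/\Gamma^{(3)}$. This proves (b). ∎

## 6. Proofs of Theorem 3 and Corollary 4

Define
$$G_e=\langle\Gamma\mid w_e\rangle,\qquad H_e=\langle\Gamma,x,y\mid(x,y)=w_e\rangle .$$
All relators lie in the commutator subgroup, and their quadratic Magnus terms do not depend on $e$. These terms determine the integral cohomology ring of the presentation complex [FS]. This proves Theorem 3(1). It also shows that $\mathfrak h(G_e)=\mathfrak h$.

**The case $e\notin W$.** By Proposition 7(a), $\mathfrak m(G_e)=\widehat{\mathfrak h}$. Similarly, $\mathfrak m(H_e)=\mathfrak m(\Gamma*\mathbb Z^2)$ is the completion of the quadratic Lie algebra
$$\mathfrak p=\mathfrak h*(\mathbb Qx\oplus\mathbb Qy),$$
the free product of $\mathfrak h$ with an abelian Lie algebra. So both groups are 1-formal.

**The case $e\in W$: the group $G_e$.** Let $3\le i\le\infty$. The map $\Phi_i$ for $G_e$ is the composite of surjections
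$$\mathfrak h/\mathfrak h^{(i)}\to\operatorname{gr}(\Gamma/\Gamma^{(i)})\to\operatorname{gr}(G_e/G_e^{(i)}).$$
By Proposition 7(b), $\log w_e$ is nonzero in $\mathfrak m(\Gamma/\Gamma^{(i)})$. Its lowest-degree term lies in the kernel of the second map. Hence $\delta_i(G_e)>2$.

For $H_e$ we need a rigidity lemma.

**Lemma 9.** Let $j\ge2$, and suppose $\alpha,\beta\in\mathfrak p_j$ satisfy $[x,\beta]=[y,\alpha]$. Then $\alpha=[x,\gamma]$ and $\beta=[y,\gamma]$ for some $\gamma\in\mathfrak p_{j-1}$.

*Proof.* We have $U\mathfrak p=U\mathfrak h*\mathbb Q[x,y]$. By the normal form for free products, the kernel $\mathcal I$ of $U\mathfrak p\to\mathbb Q[x,y]$ is a free $\mathbb Q[x,y]$-bimodule. It contains $\alpha$ and $\beta$.

On $\mathcal I$, the operators $\operatorname{ad}x$ and $\operatorname{ad}y$ act as $x\otimes1-1\otimes x$ and $y\otimes1-1\otimes y$. These form a regular sequence. Exactness of the Koszul complex gives $\gamma'\in\mathcal I$ with $\alpha=[x,\gamma']$ and $\beta=[y,\gamma']$.

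Apply the ad-equivariant projection $U\mathfrak p\to\mathfrak p$ given by Poincaré–Birkhoff–Witt symmetrization, and take the component of degree $j-1$. ∎

**The case $e\in W$: the group $H_e$.** Now $\omega=\log w_e\in\widehat{\mathfrak h}$ is nonzero. Let $c\ge3$ be its lowest degree. Put $\mathfrak m=\mathfrak m(H_e)$, with lower central filtration $\mathfrak m_j$. Write $x,y$ also for the logarithms of these generators. Since $w_e$ dies in every unipotent representation of $\Gamma$ of class less than $c$,
$$\mathfrak m/\mathfrak m_c=\mathfrak p/\mathfrak p_{\ge c}.$$

Suppose that $H_e$ is filtered-formal. We may choose the isomorphism between $\mathfrak m$ and the completion of $\operatorname{gr}\mathfrak m$ to induce the identity on $\operatorname{gr}\mathfrak m$. Since $[x,y]=0$ in $\operatorname{gr}\mathfrak m$, there are commuting elements $\tilde x,\tilde y\in\mathfrak m$ congruent to $x,y$ modulo $\mathfrak m_2$.

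Suppose that $2\le j\le c-2$ and that
$$\tilde x\equiv x+\alpha,\qquad\tilde y\equiv y+\beta\pmod{\mathfrak m_{j+1}},$$
with $\alpha,\beta\in\mathfrak p_j$. The degree $j+1$ part of $[\tilde x,\tilde y]=0$ says that $[x,\beta]=[y,\alpha]$. Lift the element $\gamma$ of Lemma 9 to $\mathfrak m_{j-1}$, and apply $\exp(\operatorname{ad}\gamma)$ to the pair. This removes $\alpha$ and $\beta$. By induction, we may assume that $\tilde x\equiv x$ and $\tilde y\equiv y$ modulo $\mathfrak m_{c-1}$.

The element $\omega$ is central and nonzero in $\mathfrak h/\mathfrak h_{>c}$. Form the nilpotent Lie algebra
$$\mathfrak n=\mathfrak h/\mathfrak h_{>c}\oplus\mathbb Qx\oplus\mathbb Qy,$$
in which $x$ and $y$ commute with the first summand and $[x,y]=\omega$. The relations of $H_e$ hold in $\exp\mathfrak n$, so there is a map $\mathfrak m\to\mathfrak n$.

This map sends $\mathfrak m_{c-1}$ into $\mathfrak h_{\ge c-1}/\mathfrak h_{>c}$. That subspace commutes with $x$ and $y$, and it is abelian because $2(c-1)>c$. So $0=[\tilde x,\tilde y]$ maps to $\omega\ne0$, a contradiction. This completes the proof of Theorem 3. ∎

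### Proof of Corollary 4

By Theorem 2(1), $\Phi_2$ is an isomorphism if and only if it is one in degrees at most $2^{2^{5\ell}}$. This is a finite computation.

For the remaining claims, take $W$ recursively enumerable but not recursive. The claims about groups follow at once from Theorem 3.

**Two-complexes.** Let $K_e$ be the presentation complex of $G_e$. A formal space has a 1-formal fundamental group, and 1-formality over $\mathbb R$ and over $\mathbb Q$ are equivalent [SW2]. So if $e\in W$, no space with fundamental group $G_e$ is formal.

If $e\notin W$, then $K_e$ is 1-formal. By Măcinic's theorem [Mc], a $k$-formal space with $H^{\ge k+2}=0$ is formal. Hence $K_e$ is formal.

**Four-manifolds.** Effectively construct an orientable smooth 5-dimensional handlebody with one handle for each cell of $K_e$. Let $M_e$ be its boundary. There is a map $f:M_e\to K_e$ inducing an isomorphism on $\pi_1$. If $e\in W$, then $M_e$ is not formal.

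For the converse we use Fernández–Muñoz [FM, §2 and Theorem 3.1]. Let $M$ be a closed connected orientable 4-manifold, with real 1-minimal model $\mathcal M_1$. Then $M$ is formal if there is a morphism of differential algebras $\mathcal M_1\to(H^*(M),0)$ that induces, in every degree, the same map on cohomology as the model map.

If $e\notin W$, such a morphism exists for $K_e$, because $K_e$ is formal. Since $f$ is an isomorphism on $\pi_1$, the 1-minimal model of $K_e$ pulls back to that of $M_e$. Composing with $f^*$ gives the required morphism for $M_e$. Thus $M_e$ is formal exactly when $e\notin W$. ∎
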